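\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{coro}[propo]{Corollary}
\newtheorem{thm}[propo]{Theorem}

\def\reals{{\mathbb R}}
\def\prob{{\mathbb P}}
\def\E{{\mathbb E}}
\def\ind{{\mathbb I}}
\def\eps{{\varepsilon}}
\def\<{\langle}
\def\>{\rangle}
\def\bX{{\mathbf X}}
\def\htheta{\widehat{\theta}}
\def\otheta{\overline{\theta}}
\def\itheta{\theta^{\rm in}}
\def\hSigma{\widehat{\Sigma}}
\def\hOmega{\widehat{\Omega}}
\def\hsigma{\widehat{\sigma}}
\def\tih{\widetilde{h}}
\def\tig{\widetilde{g}}
\def\tiu{\widetilde{u}}
\def\normal{{\sf N}}
\def\sT{{\sf T}}
\def\id{{\rm I}}
\def\tr{{\rm tr}}
\def\oP{o_{\rm P}}
\def\OP{O_{\rm P}}
\def\cE{{\cal E}}
\def\cB{{\cal B}}

\title{Optimal Sample Size in Hypothesis Testing for\\
High-Dimensional Regression with Subgaussian Designs}
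\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study tests for single coefficients of a linear model with $n$ observations, $p>n$ parameters of which $s_0$ are non-zero, and a general subgaussian design. Javanmard and Montanari proved that, given a good estimate of the precision matrix, the debiased Lasso has nearly optimal \emph{average} power once $n$ dominates $s_0(\log p)^2$. Comparable guarantees for each coordinate were later obtained for Gaussian designs.

We settle the subgaussian case under the original assumptions. For the debiased Lasso, the guarantee on average power holds once $n$ dominates $s_0\log p$, and it holds for each coordinate if $n$ also dominates $s_0^{3/2}\sqrt{\log p}$. The last condition is sharp, even if the covariance is the identity and the degrees-of-freedom adjustment is used.

We then remove this obstacle by calibrating the initial estimator before debiasing it. The resulting tests apply to each coordinate for $n\ge Cs_0\log(ep/s_0)$, and their loss of power is of order $s_0\log(ep/s_0)/n$. Matching lower bounds show that neither the sample size nor the loss can be improved by more than a constant factor.
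\end{abstract}

\section{Introduction}

Let $(Y_1,X_1),\dots,(Y_n,X_n)$ be i.i.d.\ observations from a linear model with random design. Stacking the vectors $X_t\in\reals^p$ as the rows of a matrix $\bX$, the model reads
\begin{align}\label{eq:model}
Y=\bX\theta_0+W\,,\qquad W\sim\normal(0,\sigma^2\id_{n\times n})\,,
\end{align}
with $W$ independent of $\bX$. We take $p>n$, and write $S$ for the support of $\theta_0$ and $s_0\ge1$ for its size. The standard estimator in this regime is the Lasso \cite{Tib96},
\begin{align}\label{eq:lasso}
\htheta\in\arg\min_{\theta\in\reals^p}\Big\{\frac1{2n}\|Y-\bX\theta\|_2^2+\lambda\|\theta\|_1\Big\}\,.
\end{align}
Our subject is the number of observations needed to test the hypotheses
\[
H_{0,i}:\ \theta_{0,i}=0\,,\qquad i\in[p]\,,
\]
against alternatives of size $1/\sqrt n$, and to build confidence intervals of that length.

\subsection{Main idea and summary of contributions}

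Let $\Sigma=\E(X_1X_1^\sT)$, and let $\hOmega$ be an estimate of the precision matrix $\Omega=\Sigma^{-1}$. The debiased Lasso \cite{ZZ14,GBRD14,JM14a,JM14b} is
\begin{align}\label{eq:debiased}
\htheta^u=\htheta+\frac1n\,\hOmega\bX^\sT(Y-\bX\htheta)\,.
\end{align}
For subgaussian designs its coordinates are asymptotically Gaussian if $n=\omega((s_0\log p)^2)$, whereas estimation only takes $n$ of order $s_0\log(ep/s_0)$. Some information on $\Omega$ is needed to close this gap \cite{CG17}. Assuming $\|\hOmega-\Omega\|_\infty=\oP(1/\sqrt{\log p})$, Javanmard and Montanari \cite{JM13} showed that $n=\omega(s_0(\log p)^2)$ suffices if level and power are averaged over the coordinates. They asked whether a minimax optimal test exists for $n=O(s_0\log p)$.

Later progress has mostly concerned Gaussian designs. For these, \cite{JM18} controls every coordinate when $n=\omega(s_0(\log p)^2)$, under an $\ell_1$ condition on inverse submatrices of $\Sigma$, and anticipates an extension to a broad class of subgaussian designs. Bellec and Zhang \cite{BZ22} reach $n=\omega(s_0\log(p/s_0))$ without the $\ell_1$ condition. They use the degrees-of-freedom adjustment of \cite{JM14b}, which replaces $1/n$ in Eq.~\eqref{eq:debiased} by $1/(n-\|\htheta\|_0)$, and they show that the unadjusted estimator can fail once $s_0$ exceeds roughly $n^{2/3}$. The proportional regime is treated in \cite{CMW23} for Gaussian designs and in \cite{HS23} for independent entries. Sparsity of $\theta_0$ can be traded for sparsity of $\Omega$ if the design is Gaussian \cite{BFZ22}, or if the conditional mean of the tested covariate is correctly modeled \cite{SB23}. Non-Gaussian covariates are allowed in \cite{BCNZ25}, for classes with polynomially decaying approximation error, which do not contain all $s_0$-sparse vectors. For general subgaussian designs, the recent paper \cite{VO26} reports no known improvement of the condition $n=\omega((s_0\log p)^2)$ for a given coordinate of the debiased Lasso. Sample splitting \cite{JM18,CCD18} avoids that condition when $\Omega$ is known. When $\Omega$ is estimated, its usual analysis needs the product of the two estimation errors to be $o(1/\sqrt n)$. This leaves the following problem.
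\begin{quote}
\emph{Under the assumptions of \cite{JM13} alone, what sample size does the debiased Lasso need for testing a given coordinate, and what sample size does the best test need?}
\end{quote}
We answer both parts.
\begin{description}
\item[The debiased Lasso.] We determine the worst-case order of its bias on sets of coordinates of any size (Theorems~\ref{thm:bias} and~\ref{thm:example}). It follows that the conclusions of \cite{JM13} on average level and power hold for $n=\omega(s_0\log p)$, and hold for each coordinate if moreover $n=\omega(s_0^{3/2}\sqrt{\log p})$. This extra condition is necessary for a mixture of two Gaussians with $\Sigma=\id$, with or without the degrees-of-freedom adjustment. So the theorems of \cite{JM18,BZ22} do not extend to all subgaussian designs.
\item[A test with optimal sample size.] One pass of an exponential weights algorithm makes the \emph{population} correlations between residual and covariates uniformly small. Debiasing its output gives tests for each coordinate when $n\ge Cs_0\log(ep/s_0)$ (Theorems~\ref{thm:cal} and~\ref{thm:test}). This answers the question of \cite{JM13} affirmatively.
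\item[Lower bounds.] Put $\delta_n=s_0\log(ep/s_0)/n$. Our test falls short of the efficient power by at most $C\delta_n+o(1)$. Already for standard Gaussian designs, every test falls short by at least $c\min(\delta_n,1)-o(1)$, and none beats random guessing if $\delta_n\to\infty$ (Theorem~\ref{thm:lower}).
\end{description}

\subsection{Definitions and notations}

We write $\hSigma=\bX^\sT\bX/n$ and $\|v\|_\Sigma^2=\<v,\Sigma v\>$. For index sets $A,B$, the symbols $v_A$, $M_{A,B}$ and $\bX_A$ denote a subvector, a submatrix and a set of columns. The $\ell_q$ operator norm is $\|M\|_q$, so $\|M\|_\infty$ is the largest $\ell_1$ norm of a row. As in \cite{JM13}, we measure bias by the root mean square of the $k$ largest entries,
\[
\|v\|_{(\infty,k)}=\max_{|A|=k}\|v_A\|_2/\sqrt k\,,
\]
which is non-increasing in $k$. For $a=1,2$ let $\|\xi\|_{\psi_a}=\sup_{q\ge1}q^{-1/a}(\E|\xi|^q)^{1/q}$. For a random vector, take the supremum over unit directions. The standard normal distribution function is $\Phi$, and $z_\alpha=\Phi^{-1}(1-\alpha/2)$.

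Limits are taken as $n\to\infty$ along an arbitrary sequence of models with $p>n$ and $\sigma$ fixed. The coordinate $i$ may also vary with $n$. We write $f=\omega(g)$ for $g=o(f)$, and `with high probability' means with probability tending to one. The assumptions of \cite{JM13} are the following, with $K\ge1$ fixed.
\begin{description}
\item[{\sc Assumption} A1.] $\Sigma_{ii}=1$ for all $i$, the eigenvalues of $\Sigma$ lie in $[1/K,K]$, and $\|\Omega^{1/2}X_1\|_{\psi_2}\le K$.
\item[{\sc Assumption} A2.] $\|\hOmega-\Omega\|_\infty=\oP(1/\sqrt{\log p})$.
\end{description}
The matrix $\hOmega$ may depend on the whole sample. Unless stated otherwise, the positive constants $c,C$ depend only on $K$ and on the constant $\kappa$ below, and may change from line to line.

\section{Debiasing the Lasso estimator}

We use the usual regularization level of \cite{BRT09}, under which $\|\bX^\sT W\|_\infty\le n\lambda/2$ with high probability:
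\begin{align}\label{eq:lambda}
\lambda=\kappa\sigma\sqrt{(\log p)/n}\,,\qquad \kappa>2\sqrt2\ \text{ fixed}\,,\qquad \rho\equiv\lambda\sqrt{s_0}\,.
\end{align}
Substituting Eq.~\eqref{eq:model} in Eq.~\eqref{eq:debiased} gives
\begin{align}\label{eq:decomp}
\sqrt n(\htheta^u-\theta_0)=Z+\Delta+\Gamma\,,\qquad Z=\frac{\Omega\bX^\sT W}{\sqrt n}\,,\qquad
\Delta=\sqrt n(\Omega\hSigma-\id)(\theta_0-\htheta)\,,
\end{align}
where $\Gamma=(\hOmega-\Omega)\bX^\sT(Y-\bX\htheta)/\sqrt n$. Here $Z|\bX\sim\normal(0,\sigma^2\Omega\hSigma\Omega)$. The optimality conditions of the Lasso give $\|\Gamma\|_\infty\le\sqrt n\lambda\|\hOmega-\Omega\|_\infty$, which is $\oP(1)$ under A2. For the same reason, the bias term of \cite{JM13}, which has $\hOmega$ in place of $\Omega$, is within $\oP(1)$ of $\Delta$ in $\ell_\infty$ norm.

The difficulty in bounding $\Delta$ is that $\htheta$ depends on $\bX$. We show that the Lasso error is close to a vector that does not, and that the difference is concentrated on a deterministic set of coordinates. Let $d=\max\{s_0,\min(\log p,\,n/\log p)\}$. Thus $d=s_0$ unless $s_0<\log p$.

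\begin{propo}\label{pro:decouple}
Assume A1, Eq.~\eqref{eq:lambda} and $n=\omega(s_0\log p)$. There are a deterministic set $T\supseteq S$ with $|T|\le Cs_0$, and a random vector $\tih$ independent of $\bX$ with $\|\tih\|_2\le 2K\rho$, such that with high probability $v=\htheta-\theta_0-\tih$ satisfies
\[
\|v\|_2\le C\rho\sqrt{d/n}\,,\qquad \|v_{T^c}\|_1\le\sqrt{d/\log p}\;\|v\|_2\,.
\]
\end{propo}

The proof is in Section~\ref{proof:decouple}. The idea of approximating the Lasso by replacing $\hSigma$ with $\Sigma$ comes from \cite{JM18,BK19}. The approximation used there is a function of $\bX^\sT W$. What we add is the set $T$ and the independence from $\bX$. These yield the following refinement of \cite[Theorem 2.3]{JM13}, which gives the bound $C\sigma^2s_0(\log p)^2/n$ for $k\ge cs_0$.

\begin{thm}\label{thm:bias}
Assume A1, Eq.~\eqref{eq:lambda} and $n=\omega(s_0\log p)$. There is an event $\cE$ of high probability such that, for all $k\in[p]$ and all deterministic sets $A\subseteq[p]$ of size $k$,
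\begin{align}
\frac1k\,\E\big\{\|\Delta_A\|_2^2\,\ind(\cE)\big\}&\le C\sigma^2\Big(\frac{s_0\log p}{n}+\frac{s_0^3\log p}{k\,n^2}\Big)\,,\label{eq:fixed}\\
\E\big\{\|\Delta\|_{(\infty,k)}^2\,\ind(\cE)\big\}&\le C\sigma^2\Big(\frac{s_0\log p}{n}\,\log\frac{ep}{k}+\frac{s_0^3\log p}{k\,n^2}\Big)\,.\label{eq:worst}
\end{align}
\end{thm}

We prove this in Section~\ref{proof:bias}. To see that it is sharp, let $S=\{2,\dots,s_0+1\}$, let $1_S$ be its indicator vector, and set
\begin{align}\label{eq:example}
\begin{split}
&\nu=1_S/\sqrt{s_0}\,,\qquad B=\tfrac12\,{\rm diag}(1_S)+\tfrac14(e_1\nu^\sT+\nu e_1^\sT)\,,\\
&X_1\sim\tfrac12\normal(0,\id+B)+\tfrac12\normal(0,\id-B)\,,\qquad\theta_0=\sigma1_S\,,\qquad\hOmega=\id\,.
\end{split}
\end{align}
Since $\|B\|_2\le3/4$ and $\Sigma=\id$, Assumptions A1 and A2 hold with $K=2$. Also, $H_{0,1}$ is true.

\begin{thm}\label{thm:example}
In the model \eqref{eq:example}, assume Eq.~\eqref{eq:lambda} and $n=\omega(s_0\log p)$. Then
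\begin{align}\label{eq:exbias}
\sqrt n\,\htheta^u_1-Z_1=-(1+\oP(1))\,\sigma b_n+\OP(\rho)\,,\qquad b_n\equiv\frac{\kappa\,s_0^{3/2}\sqrt{\log p}}{8n}\,.
\end{align}
The same expansion holds after the degrees-of-freedom adjustment. Further, with high probability $\Delta_j=\tau\zeta_j$ for all $j>s_0+1$, where the $\zeta_j$ are i.i.d.\ standard normal and $\tau=(1+\oP(1))\rho$.
\end{thm}

See Section~\ref{proof:example} for the proof. The left-hand side of Eq.~\eqref{eq:exbias} is $\Delta_1$. Hence the first coordinate attains the second term in Eqs.~\eqref{eq:fixed} and \eqref{eq:worst} whenever that term dominates, and the coordinates $j>s_0+1$ attain the first term.

\section{Calibrating the initial estimator}

Suppose that we debias an estimator $\otheta$ using observations independent of it. The term $\Delta$ is then centered. However, the optimality conditions no longer control $\Gamma$, and to use A2 we need
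\begin{align}\label{eq:want}
\|\Sigma(\otheta-\theta_0)\|_\infty\le C\sigma\sqrt{(\log p)/n}\,.
\end{align}
The Lasso need not satisfy this. In the model \eqref{eq:example} with $s_0=\omega(n^{2/3})$, Section~\ref{proof:example} shows that $|\htheta_1|$ is of order $\lambda s_0^{3/2}/n$.

The procedure in Table 1 enforces Eq.~\eqref{eq:want} without knowledge of $\Sigma$. It is a variant of the exponentiated gradient method \cite{KW97}, followed by averaging \cite{CCG04}. Requirements like \eqref{eq:want} are known in learning theory as multiaccuracy \cite{HKRR18}, and exponential potentials have been used there to achieve them \cite{GJN22}. Here we must also keep the estimator linear and preserve the order of its $\ell_2$ error.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
{\bf Table 1:} Calibration of an initial estimator

\smallskip
{\bf Input:} Observations $(Y_t,X_t)_{t\le m}$, initial estimate $\itheta$, noise scale $\sigma$, constant $c_0$.

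{\bf Output:} Calibrated estimate $\otheta$.
\begin{enumerate}
\item Set $R=\sigma\sqrt{m/\log p}$, $\eta=c_0/R$ and $V_0=0\in\reals^p$.
\item For $t=0,\dots,m-1$, with $\sinh$ acting entrywise, compute
\begin{gather*}
\Psi_t=1+p^{-2-t/m}\sum_{j=1}^p\cosh(\eta V_{t,j})\,,\qquad
\theta^t=\itheta+\frac{R\,p^{-2-t/m}}{\Psi_t}\,\sinh(\eta V_t)\,,\\
V_{t+1}=V_t+X_{t+1}\big(Y_{t+1}-\<X_{t+1},\theta^t\>\big)\,.
\end{gather*}
\item Return $\otheta=m^{-1}\sum_{t=0}^{m-1}\theta^t$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{propo}\label{pro:cal}
Assume A1 and $m\ge\log p$, and let $c_0=c_0(K)$ be small enough. Let $\itheta$ be deterministic, with $r\equiv\|\itheta-\theta_0\|_\Sigma\le K\sigma$. Then $\E\|\otheta-\theta_0\|_\Sigma^2\le2r^2+C\sigma^2/p$. Moreover, with probability at least $1-4/p$,
\[
\|\otheta-\theta_0\|_\Sigma\le C\sigma\,,\qquad\|\Sigma(\otheta-\theta_0)\|_\infty\le C\sigma\sqrt{(\log p)/m}\,.
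\]
\end{propo}

The proof, in Section~\ref{proof:calprop}, uses no sparsity. It uses $\sigma$ only as an upper bound on the noise level, so it is enough to know $\sigma$ up to a constant factor.

We now define the estimator, using cross-fitting as in \cite{CCD18}. Let $m=\lfloor n/5\rfloor$, and partition $[n]$ into blocks $J_1,J_2,J_3$ of sizes $2m$, $2m$, $n-4m$. For $a=1,2$, compute an initial estimate from one half of $J_a$ and calibrate it on the other half. Call the result $\otheta^{(a)}$. With $I_1=J_2\cup J_3$ and $I_2=J_1$, set
\begin{align}\label{eq:cal}
\htheta^c=\frac1n\sum_{t=1}^n\varphi_t\,,\qquad
\varphi_t=\otheta^{(a)}+\hOmega X_t\big(Y_t-\<X_t,\otheta^{(a)}\>\big)\quad\text{for }t\in I_a\,.
\end{align}
\begin{description}
\item[{\sc Assumption} A3.] We have $m\ge\log p$. For a deterministic $\eps_n\le K^2$, the initial estimator computed from $m$ observations satisfies $\|\itheta-\theta_0\|_\Sigma^2\le\sigma^2\eps_n$ with high probability.
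\end{description}
For sparse $\theta_0$ this is only a condition on the sample size. Under A1, if $m\ge Cs_0\log(ep/s_0)$, the Slope estimator with weights $C\sigma\sqrt{\log(2p/j)/m}$ has squared $\ell_2$ error at most $C\sigma^2s_0\log(ep/s_0)/m$ with high probability \cite[Sections 6 and 8]{BLT18}.\footnote{The rows need not be centered, since multiplying the pairs $(Y_t,X_t)$ by random signs does not change the estimator.} Therefore
\begin{align}\label{eq:A3}
n\ge Cs_0\log(ep/s_0)\quad\Longrightarrow\quad\text{A3 holds with }\eps_n=C'\delta_n\,.
\end{align}
A3 also covers dense vectors with $\|\theta_0\|_\Sigma\le K\sigma$, by taking $\itheta=0$.

\begin{thm}\label{thm:cal}
Assume A1 and A3, and let $i\in[p]$.
\begin{itemize}
\item[$(a)$] With $Z$ as in Eq.~\eqref{eq:decomp},
\[
\sqrt n(\htheta^c_i-\theta_{0,i})=Z_i+\sigma\,\OP\Big(\sqrt{\eps_n+1/p}+\|\hOmega-\Omega\|_\infty\sqrt{\log p}\Big)\,.
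\]
\item[$(b)$] If A2 holds, then
\[
\sup_{x\in\reals}\bigg|\prob\Big(\frac{\sqrt n(\htheta^c_i-\theta_{0,i})}{\sigma\sqrt{\Omega_{ii}}}\le x\Big)-\Phi(x)\bigg|\le C\eps_n+o(1)\,.
\]
\item[$(c)$] Let $\overline\varphi_i$ and $\widehat\tau_i^2$ be the sample mean and variance of $(\varphi_{t,i})_{t\in I_1}$. If A2 holds, then $\sqrt{|I_1|}\,(\overline\varphi_i-\theta_{0,i})/\widehat\tau_i$ converges in law to $\normal(0,1)$, and $\widehat\tau_i\le C\sigma$ with high probability.
\end{itemize}
\end{thm}

The proof is in Section~\ref{proof:cal}. Part $(c)$ does not require $\eps_n\to0$. It gives confidence intervals with asymptotically exact coverage and length $O(\sigma/\sqrt n)$ as soon as $n\ge Cs_0\log(ep/s_0)$.

\section{Constructing $p$-values and hypothesis testing}

The two estimators lead to the $p$-values
\[
P^u_i=2-2\Phi\bigg(\frac{\sqrt n\,|\htheta^u_i|}{\hsigma\,[\hOmega\hSigma\hOmega^\sT]_{ii}^{1/2}}\bigg)\,,\qquad
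P^c_i=2-2\Phi\bigg(\frac{\sqrt n\,|\htheta^c_i|}{\hsigma_c\,|\hOmega_{ii}|^{1/2}}\bigg)\,.
\]
The first is that of \cite{JM13}, with $\hsigma$ any consistent estimator of $\sigma$. In the second, $\hsigma_c^2$ is the mean squared residual on $J_3$ of the initial estimate computed from $J_1$. Each test rejects $H_{0,i}$ when its $p$-value is at most $\alpha$. We compare them with the two-sided test based on an exact $\normal(\theta_{0,i},\sigma^2\Omega_{ii}/n)$ observation. It rejects with probability $G(\alpha,u_i)$, where
\[
G(\alpha,u)=2-\Phi(z_\alpha+u)-\Phi(z_\alpha-u)\,,\qquad u_i=\frac{\sqrt n\,|\theta_{0,i}|}{\sigma\sqrt{\Omega_{ii}}}\,.
\]
As $G(\alpha,0)=\alpha$, the next theorem describes both level and power.

\begin{thm}\label{thm:test}
Assume A1 and A2, and fix $\alpha\in(0,1)$.
\begin{itemize}
\item[$(a)$] Assume Eq.~\eqref{eq:lambda} and $n=\omega(s_0\log p)$. For any non-empty deterministic sets $A\subseteq[p]$ with $|A|=\omega(s_0^3\log p/n^2)$,
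\[
\frac1{|A|}\sum_{i\in A}\big|\prob(P_i^u\le\alpha)-G(\alpha,u_i)\big|\to0\,.
\]
This always applies to $A=S$ and $A=S^c$. It applies to $A=\{i\}$ if $n=\omega(s_0^{3/2}\sqrt{\log p})$.
\item[$(b)$] In the setting of Theorem~\ref{thm:example}, the type I error is $\prob(P_1^u\le\alpha)=G(\alpha,b_n)+o(1)$. It tends to $\alpha$ if and only if $n=\omega(s_0^{3/2}\sqrt{\log p})$.
\item[$(c)$] If $n\ge Cs_0\log(ep/s_0)$ and the initial estimator is as in Eq.~\eqref{eq:A3}, then
\[
\max_{i\in[p]}\big|\prob(P_i^c\le\alpha)-G(\alpha,u_i)\big|\le C(1+z_\alpha)\,\frac{s_0\log(ep/s_0)}{n}+o(1)\,.
\]
\end{itemize}
\end{thm}

The proof is in Section~\ref{proof:test}. The cases $A=S^c$ and $A=S$ of part $(a)$ give the conclusions of \cite[Theorem 3.1]{JM13} with one factor $\log p$ fewer in the sample size. For an illustration of the other parts, take $p=2n$ and $s_0=\lfloor n^{3/4}\rfloor$ in the model \eqref{eq:example}. The debiased Lasso rejects the true hypothesis $H_{0,1}$ with probability tending to one, while the calibrated test rejects it with probability tending to $\alpha$.

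\subsection{Minimax optimality of the power and the sample size}

Our lower bound concerns the most favorable case, in which the design is standard Gaussian and $\sigma$ is known. There $G(\alpha,u_i)$ is the limiting power of an oracle that is told all other coordinates of $\theta_0$.

\begin{thm}\label{thm:lower}
Let $X_1\sim\normal(0,\id)$ and $2\le s_0\le p$. Fix $\alpha\in(0,1)$ and $u>0$. Let $\phi=\phi_n(Y,\bX)\in[0,1]$ be tests with $\sup\{\E_\theta\phi:\|\theta\|_0\le s_0,\ \theta_1=0\}\le\alpha+o(1)$, and put
\[
\pi_n=\inf\big\{\E_\theta\phi:\ \|\theta\|_0\le s_0,\ |\theta_1|=u\sigma/\sqrt n\big\}\,.
\]
\begin{itemize}
\item[$(a)$] There is $c=c(\alpha,u)>0$ such that $\pi_n\le G(\alpha,u)-c\min(\delta_n,1)+o(1)$.
\item[$(b)$] If $\delta_n\to\infty$, then $\pi_n\le\alpha+o(1)$.
\end{itemize}
\end{thm}

We prove this in Section~\ref{proof:lower}. Conversely, if $\delta_n$ is below a small constant, run the calibrated test at nominal level $\alpha-C_\alpha\delta_n$. The proof of Theorem~\ref{thm:test}$(c)$ is uniform over levels in $[\alpha/2,\alpha]$. So this test has level at most $\alpha+o(1)$ and power at least $G(\alpha,u_i)-C'_\alpha\delta_n-o(1)$, for every design satisfying A1 and A2. The minimax loss of power is therefore of exact order $\min(\delta_n,1)$, up to $o(1)$. In particular, it vanishes if and only if $n=\omega(s_0\log(ep/s_0))$. We do not identify the optimal constants.

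\section{Designs with sparse precision matrix}

Suppose that A1 holds and each row of $\Omega$ has at most $t_0=o(n/\log p)$ non-zero entries. The nodewise Lasso estimator of \cite{GBRD14} then satisfies $\|\hOmega-\Omega\|_\infty=\OP(t_0\sqrt{(\log p)/n})$; see \cite[Proposition 5.1]{JM13}. Inserting this in Theorem~\ref{thm:cal} gives the following.

\begin{coro}
In this setting, let $n\ge Cs_0\log(ep/s_0)$. Then
\[
\htheta^c_i-\theta_{0,i}=\sigma\,\OP\Big(\frac1{\sqrt n}+\frac{t_0\log p}{n}\Big)\,.
\]
If $t_0=o(\sqrt n/\log p)$, then A2 holds, and so do Theorems~\ref{thm:cal}$(b),(c)$ and~\ref{thm:test}$(c)$.
\end{coro}

For comparison, the product condition of cross-fitting reads $s_0t_0(\log p)^2=o(n)$ here. For $n\ge Cs_0\log p$, the estimator of \cite{JM14a} attains the same rate with $s_0$ in place of $t_0$. The better of the two has rate $n^{-1/2}+\min(s_0,t_0)(\log p)/n$. This matches the lower bound proved for Gaussian designs in \cite[Proposition 4.2]{JM18}, in its range $s_0\le c\min(p^{0.49},n/\log p)$.

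\section{Proofs}

Under A1, both $X_1$ and $\Omega X_1$ have $\psi_2$ norm at most $K^{3/2}$. Hence Lemma~\ref{lem:conc} in the appendix applies to $\hSigma-\Sigma$ and to $\Omega\hSigma-\id$. We abbreviate $s=s_0$ and take $n$ large.

\subsection{Proof of Proposition~\ref{pro:decouple}}\label{proof:decouple}

The definition of $d$ gives
\begin{align}\label{eq:d}
s\le d\le\min(s\log p,\ n/\log p)\,,\qquad d^2\le s^2+n\,,\qquad d\to\infty\,.
\end{align}
Fix $\gamma>0$ with $(1/2-2\gamma)\kappa>\sqrt2$, and let $\lambda_1=(1/2-2\gamma)\lambda$ and $g=\bX^\sT W/n$. Since $\max_j\hSigma_{jj}=1+\oP(1)$, we have $\|g\|_\infty\le\lambda_1$ with high probability.

\smallskip\noindent{\bf Step 1: the set $T$.}
Let $g^*=\sigma\Sigma^{1/2}\zeta^*/\sqrt n$ with $\zeta^*\sim\normal(0,\id_{p\times p})$, and let $h^*$ minimize
\begin{align}\label{eq:seq}
\tfrac12\|h\|_\Sigma^2-\<g^*,h\>+\lambda\|\theta_0+h\|_1\,.
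\end{align}
Then $u^*=g^*-\Sigma h^*$ is a subgradient of $\lambda\|\cdot\|_1$ at $\theta_0+h^*$. In particular $u_j^*h_j^*=\lambda|h_j^*|$ for $j\notin S$. Writing $y_j=(|g_j^*|-\lambda)_+$, we get
\[
\|h^*\|_\Sigma^2=\<g^*-u^*,h^*\>\le2\lambda\|h^*_S\|_1+\sum_jy_j|h_j^*|\,,\qquad\text{so}\qquad\|h^*\|_2\le K(2\rho+\|y\|_2)\,.
\]
As $\E\|y\|_2^2\le p^{1-\kappa^2/2}\sigma^2/n\le\rho^2$, the vector $\mu=\E(\Sigma h^*)$ has $\|\mu\|_2\le3K^2\rho$. Therefore
\[
T\equiv S\cup\{j:|\mu_j|>\gamma\lambda\}
\]
has at most $Cs$ elements.

The vector $\Sigma^{1/2}h^*$ is the image of $\sigma\zeta^*/\sqrt n$ under a proximal map, which is $1$-Lipschitz. Since $\Sigma_{jj}=1$, each $(\Sigma h^*)_j$ is a $(\sigma/\sqrt n)$-Lipschitz function of $\zeta^*$. By Gaussian concentration and a union bound, with high probability $\|\Sigma h^*-\mu\|_\infty\le\lambda_1$ and $\|g^*\|_\infty\le\lambda_1$. On this event
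\begin{align}\label{eq:good}
\|h^*\|_2\le2K\rho\,,\qquad\max_{j\notin T}|(\Sigma h^*)_j|\le(1/2-\gamma)\lambda\,.
\end{align}
It follows that $|u_j^*|<\lambda$, and hence $h^*_j=0$, for $j\notin T$. So on this event $h^*=F(g_T^*)$, where $F(g^*_T)$ denotes the minimizer of \eqref{eq:seq} among vectors supported on $T$.

\smallskip\noindent{\bf Step 2: the vector $\tih$.}
Take a polar decomposition $\bX_T=\sqrt n\,O\,\hSigma_{T,T}^{1/2}$, where $O$ has orthonormal columns and is a measurable function of $\bX$. Then $\zeta=O^\sT W/\sigma$ is standard normal given $\bX$, and hence independent of $\bX$. We have $g_T=\sigma\hSigma_{T,T}^{1/2}\zeta/\sqrt n$. Define
\[
\tig=\sigma\Sigma_{T,T}^{1/2}\zeta/\sqrt n\,,\qquad\tih=F(\tig)\,.
\]
Since $\tig$ has the law of $g_T^*$, the vector $\tih$ satisfies Eq.~\eqref{eq:good} with high probability. When it does not, reset it to $0$. It remains a function of $\zeta$.

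By Lemma~\ref{lem:conc}, applied conditionally on $\tih$ for the last bound, with high probability
\[
\|(\hSigma-\Sigma)_{T,T}\|_2\le C\sqrt{d/n}\,,\qquad\|\zeta\|_2\le C\sqrt d\,,\qquad
\|(\hSigma-\Sigma)\tih\|_\infty\le C\rho\sqrt{(\log p)/n}\le\gamma\lambda\,.
\]
We work on the intersection of these events. Let $f=g-\hSigma\tih$ and $\tiu=\tig-(\Sigma\tih)_T$. Then
\begin{align}\label{eq:margin}
\max_{j\notin T}|f_j|\le\lambda_1+(1/2-\gamma)\lambda+\gamma\lambda=(1-2\gamma)\lambda\,.
\end{align}
Recall that $\|M^{1/2}-N^{1/2}\|_2\le\|M-N\|_2/\sqrt{\lambda_{\min}(N)}$ for $M\succeq0$ and $N\succ0$. As $\sigma\sqrt{d/n}\le\rho$, this gives
\begin{align}\label{eq:beta}
\beta\equiv\|f_T-\tiu\|_2\le\|g_T-\tig\|_2+\|(\hSigma-\Sigma)_{T,T}\|_2\|\tih\|_2\le C\rho\sqrt{d/n}\,.
\end{align}

\smallskip\noindent{\bf Step 3: comparison with the Lasso.}
The vector $u=g-\hSigma(\htheta-\theta_0)$ is a subgradient of $\lambda\|\cdot\|_1$ at $\htheta$, and $\tiu$ is one at $(\theta_0+\tih)_T$. Monotonicity of the subdifferential gives $\<v_T,\tiu-u_T\>\le0$. For $j\notin T$ we have $v_j=\htheta_j$, so $u_jv_j=\lambda|v_j|$. Since $\hSigma v=f-u$, Eqs.~\eqref{eq:margin} and \eqref{eq:beta} yield
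\begin{align}\label{eq:basic}
\<v,\hSigma v\>\le\beta\|v\|_2-2\gamma\lambda\|v_{T^c}\|_1\,.
\end{align}
The left-hand side is non-negative and $s\log p=o(n)$. Hence
\[
\|v_{T^c}\|_1\le C\sqrt{sd/n}\,\|v\|_2\le\sqrt{d/\log p}\,\|v\|_2\,.
\]

Let $\ell=\lceil d/\log p\rceil$. Sort $T^c$ by decreasing $|v_j|$ and cut it into consecutive blocks $U_1,U_2,\dots$ of size $\ell$, the last possibly smaller. Let $v^1$ be the part of $v$ on $T\cup U_1$, and $v^a$ its part on $U_a$ for $a\ge2$. Since $\|v^a\|_2\le\|v_{U_{a-1}}\|_1/\sqrt\ell$ for $a\ge2$,
\begin{align}\label{eq:shell}
v=\sum_av^a\,,\qquad\sum_a\|v^a\|_2\le2\|v\|_2\,.
\end{align}
Apply Lemma~\ref{lem:conc} with $x=3\ell\log p=o(n)$ and a union bound. It shows that the maximum of $\|(\hSigma-\Sigma)_{T\cup U,T\cup U'}\|_2$ over $|U|=|U'|=\ell$ is $\oP(1)$. By Eq.~\eqref{eq:shell}, $\<v,\hSigma v\>\ge\|v\|_2^2/(2K)$ with high probability. Now Eq.~\eqref{eq:basic} gives $\|v\|_2\le2K\beta$. \qed

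\subsection{Proof of Theorem~\ref{thm:bias}}\label{proof:bias}

Let $M=\Omega\hSigma-\id$. Then $\Delta=\Delta^{(1)}+\Delta^{(2)}$ with $\Delta^{(1)}=-\sqrt nM\tih$ and $\Delta^{(2)}=-\sqrt nMv$.

As $\tih$ is independent of $M$, integrating the tail bound of Lemma~\ref{lem:conc} gives $(\E|\Delta_i^{(1)}|^q)^{1/q}\le C\rho\sqrt q$ for $2\le q\le n$. The case $q=2$ shows $\E\|\Delta^{(1)}_A\|_2^2\le Ck\rho^2$. With $q=2\log(ep/k)$, Jensen's inequality shows
\[
\E\|\Delta^{(1)}\|_{(\infty,k)}^2\le\Big(\frac1k\sum_{i=1}^p\E|\Delta_i^{(1)}|^q\Big)^{2/q}\le C\rho^2\log(ep/k)\,.
\]

For $\Delta^{(2)}$, use Lemma~\ref{lem:conc} with $x=2(k+\ell)\log p$ and a union bound. With high probability, for all $k\le n/\log p$ and all sets with $|A|=k$ and $|U|=\ell$,
\[
\|M_{A,T\cup U}\|_2\le C\sqrt{(d+k\log p)/n}\,.
\]
Let $\cE$ be the intersection of this event with that of Proposition~\ref{pro:decouple}. On $\cE$, Eqs.~\eqref{eq:shell} and \eqref{eq:d} give, for $k\le n/\log p$,
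\[
\|\Delta^{(2)}\|_{(\infty,k)}^2\le C\,\frac{d+k\log p}{k}\cdot\frac{\rho^2d}{n}\le C\rho^2\Big(1+\frac{s^2}{kn}\Big)\,.
\]
At $k=\lfloor n/\log p\rfloor\ge s$ the right-hand side is at most $C\rho^2$. By monotonicity the bound extends to larger $k$. Both claims follow, because $\rho^2=\kappa^2\sigma^2s(\log p)/n$. \qed

\subsection{Proof of Theorem~\ref{thm:example}}\label{proof:example}

Let $x$ be the first column of $\bX$, let $H=\hSigma_{S,S}$, and regard $\nu$ as a unit vector in $\reals^S$. The main step is to show that
\begin{align}\label{eq:Q}
Q\equiv\hSigma_{1,S}H^{-1}\nu=-(1+\oP(1))\frac{s}{8n}+\OP(n^{-1/2})\,.
\end{align}
Let $\chi_t\in\{\pm1\}$ be the mixture label of $X_t$, and let $U_t=(X_t)_S$. Given $\chi_t$, we have $U_t\sim\normal(0,(1+\chi_t/2)\id)$ and
\[
x_t=a_t\<\nu,U_t\>+x_t'\,,\qquad a_t=\frac{\chi_t}{4(1+\chi_t/2)}\,,
\]
where $x_t'$ is centered Gaussian, independent of $U_t$, with variance at most $1$. Put $N=n^{-1}\sum_ta_tU_tU_t^\sT$. Then $\E N=\E(\chi_1/4)\,\id=0$. By Lemma~\ref{lem:conc}, $\|N\|_2$ and $\|H-\id\|_2$ are $\OP(\sqrt{s/n})$. Conditioning on all $(\chi_t,U_t)$ shows that $Q=\<\nu,NH^{-1}\nu\>+\OP(n^{-1/2})$.

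The law of $NH^{-1}$ is invariant under orthogonal conjugation, so in this quadratic form we may treat $\nu$ as uniform on the sphere. Its conditional mean is then $\tr(NH^{-1})/s$, and its conditional variance is at most $2\|NH^{-1}\|_2^2/s=\OP(1/n)$. Expanding $H^{-1}$ around $\id$,
\[
Q=\frac{\tr\,N}{s}-\frac{\tr(N(H-\id))}{s}+\OP\big(n^{-1/2}+(s/n)^{3/2}\big)\,.
\]
The first term is an average of centered variables with bounded variance, so it is $\OP(n^{-1/2})$. For the second,
\[
\tr(N(H-\id))=\frac1{n^2}\sum_{t,t'}L_{tt'}\,,\qquad L_{tt'}=a_t\big(\<U_t,U_{t'}\>^2-\|U_t\|_2^2\big)\,.
\]
If $t\ne t'$, then $L_{tt'}$ has mean zero given either of the two observations, and $\E L_{tt'}^2=O(s^2)$. These terms contribute $\OP(s/n)$. The diagonal terms are i.i.d.\ with variance $O(s^4)$ and mean
\[
s(s+2)\,\E\{a_1(1+\chi_1/2)^2\}=s(s+2)/8\,.
\]
They contribute $(1+\oP(1))s(s+2)/(8n)$. This proves Eq.~\eqref{eq:Q}.

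We now solve the Lasso. Let $\Pi$ be the projector onto the orthogonal complement of the columns of $\bX_S$, and define
\begin{gather*}
y=\Pi W+\rho\,\bX_SH^{-1}\nu\,,\qquad D=\<x,y\>/n\,,\qquad w=\|\Pi x\|_2^2/n\,,\\
h_1={\rm sign}(D)(|D|-\lambda)_+/w\,,\qquad h_S=H^{-1}\big(\bX_S^\sT W/n-\rho\nu-\hSigma_{S,1}h_1\big)\,,
\end{gather*}
with $h_j=0$ for $j>s+1$. Since $\E\|\hSigma_{S,1}\|_2^2=O(s/n)$, we have $\|x-\Pi x\|_2^2/n=\OP(s/n)$. Therefore $w=1+\OP(\sqrt{s/n})$ and
\begin{align}\label{eq:D}
\sqrt nD=Z_1+\OP(\sqrt{s/n})+\rho\sqrt n\,Q=Z_1-(1+\oP(1))\sigma b_n+\OP(\rho)\,.
\end{align}
In particular $h_1=\oP(\rho)$ and $\|h_S+\rho\nu\|_2=\oP(\rho)$. So $\tau\equiv\|\bX h\|_2/\sqrt n=(1+\oP(1))\rho$. As $\rho\to0$, the entries of $\theta_0+h$ on $S$ are positive with high probability.

The residual of $\theta_0+h$ is $W-\bX h=y-h_1\Pi x$. Its inner product with each column in $S$ is $n\lambda$. Its inner product with $x$ is $n(D-wh_1)$, and $D-wh_1$ is a subgradient of $\lambda|\cdot|$ at $h_1$. The columns $j>s+1$ are standard normal and independent of the residual, whose squared norm is $(1+\oP(1))n\sigma^2$. With high probability their inner products with it are all smaller than $n\lambda$ in absolute value. The first $s+1$ columns are linearly independent, so $\theta_0+h$ is then the unique Lasso solution.

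On this event $\htheta_1^u=h_1+(D-wh_1)=(1+\OP(\sqrt{s/n}))D$, and Eq.~\eqref{eq:exbias} follows from Eq.~\eqref{eq:D}. The degrees-of-freedom adjustment multiplies $D-wh_1$ by $1+O(s/n)$, which does not affect this expansion. Finally, for $j>s+1$ we have $\Delta_j=-\<\bX e_j,\bX h\>/\sqrt n$, and the columns $\bX e_j$ are independent of each other and of $\bX h$. \qed

\subsection{Proof of Proposition~\ref{pro:cal}}\label{proof:calprop}

Define $\Psi_m$ by the formula in Table 1. Let $\E_t$ denote expectation given the first $t$ observations, and put
\[
r_t=\|\theta^t-\theta_0\|_\Sigma\,,\qquad g_t=V_{t+1}-V_t\,,\qquad\mu_t=\E_tg_t=\Sigma(\theta_0-\theta^t)\,.
\]
Since $\Sigma_{jj}=1$, we have $\|\theta^t-\itheta\|_\Sigma\le\|\theta^t-\itheta\|_1\le R$. As $R\ge\sigma$, it follows that $\eta(\sigma+r_t)\le(K+2)c_0$. Given the past, each $g_{t,j}$ is a product of subgaussian variables and has $\psi_1$ norm at most $C(\sigma+r_t)$. For small $c_0$, expanding the exponential therefore gives a constant $C_1=C_1(K)$ with
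\begin{align}\label{eq:mgf}
\E_t\,e^{\pm\eta g_{t,j}}\le1\pm\eta\mu_{t,j}+C_1\eta^2(\sigma^2+r_t^2)\,.
\end{align}
Multiply by $e^{\pm\eta V_{t,j}}$ and sum over $j$ and both signs. By the definition of $\theta^t$,
\[
\E_t\Psi_{t+1}-1\le p^{-1/m}\Big\{(\Psi_t-1)\big(1+C_1\eta^2\sigma^2+C_1\eta^2r_t^2\big)+\frac\eta R\,\Psi_t\,\<\theta^t-\itheta,\mu_t\>\Big\}\,.
\]
Take $c_0\le\min\{1,1/(4C_1)\}$. Then $p^{-1/m}(1+C_1\eta^2\sigma^2)\le1$ and $C_1\eta^2\le\eta/(4R)$. Moreover,
\[
\<\theta^t-\itheta,\mu_t\>=\<\theta_0-\itheta,\Sigma(\theta_0-\theta^t)\>-r_t^2\le(r^2-r_t^2)/2\,.
\]
Combining these inequalities,
\[
\E_t\Psi_{t+1}\le\Psi_t\big\{1+a(2r^2-r_t^2)\big\}\,,\qquad a\equiv p^{-1/m}\frac{\eta}{4R}=p^{-1/m}\,\frac{c_0\log p}{4\sigma^2m}\,,
\]
where $p^{-1/m}\in[1/e,1]$. Hence $\Psi_t\exp\{a\sum_{t'<t}(r_{t'}^2-2r^2)\}$ is a supermartingale, and
\begin{align}\label{eq:super}
\E\exp\Big\{\log\Psi_m+a\sum_{t<m}(r_t^2-2r^2)\Big\}\le\Psi_0=1+1/p\,.
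\end{align}
Since $\Psi_m\ge1$, Jensen's inequality gives $m^{-1}\sum_{t<m}\E r_t^2\le2r^2+1/(amp)$. The first claim follows, because $\|\otheta-\theta_0\|_\Sigma^2\le m^{-1}\sum_{t<m}r_t^2$.

By Eq.~\eqref{eq:super} and Markov's inequality, with probability at least $1-2/p$,
\[
\log\Psi_m+a\sum_{t<m}r_t^2\le2amr^2+\log p\le C\log p\,.
\]
On this event $\sum_{t<m}r_t^2\le Cm\sigma^2$, which bounds $\|\otheta-\theta_0\|_\Sigma$. Also $\eta\|V_m\|_\infty\le\log(2p^3\Psi_m)\le C\log p$.

Finally, Eq.~\eqref{eq:mgf} implies $\E_te^{\pm\eta(g_{t,j}-\mu_{t,j})}\le\exp\{C_1\eta^2(\sigma^2+r_t^2)\}$. Apply Markov's inequality to the resulting $2p$ exponential supermartingales. With probability at least $1-2/p$,
\[
\eta\,\Big\|V_m-\sum_{t<m}\mu_t\Big\|_\infty\le2\log p+C_1\eta^2\sum_{t<m}(\sigma^2+r_t^2)\,.
\]
On the previous event the right-hand side is at most $C\log p$. As $\sum_{t<m}\mu_t=m\Sigma(\theta_0-\otheta)$, we conclude that $\|\Sigma(\otheta-\theta_0)\|_\infty\le C(\log p)/(\eta m)\le C\sigma\sqrt{(\log p)/m}$. \qed

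\subsection{Proof of Theorem~\ref{thm:cal}}\label{proof:cal}

Let $h^a=\theta_0-\otheta^{(a)}$ if the initial estimate from $J_a$ satisfies the bound in A3, and $h^a=0$ otherwise. This vector depends only on the data in $J_a$, and $J_a\cap I_a=\emptyset$. By Proposition~\ref{pro:cal}, $\E\|h^a\|_2^2\le C\sigma^2(\eps_n+1/p)$. Also, with high probability $\|h^a\|_2\le C\sigma$ and $\|\Sigma h^a\|_\infty\le C\sigma\sqrt{(\log p)/n}$.

Put $q_t=(\Omega X_t)_i$ and, for $t\in I_a$, $y_t=W_t+\<X_t,h^a\>$. With high probability, for all $t\in I_a$,
\begin{align}\label{eq:three}
\varphi_{t,i}-\theta_{0,i}=q_tW_t+\xi_t+\xi_t'\,,\qquad\xi_t=q_t\<X_t,h^a\>-h^a_i\,,\qquad\xi_t'=[(\hOmega-\Omega)X_t]_i\,y_t\,.
\end{align}

\noindent$(a)$ Condition on the data in $J_a$. The $\xi_t$, $t\in I_a$, are then i.i.d.\ and centered, with variance at most $C\|h^a\|_2^2$. Thus
\begin{align}\label{eq:Ra}
R_a\equiv\frac{1}{\sigma\sqrt{n\Omega_{ii}}}\sum_{t\in I_a}\xi_t\qquad\text{satisfies}\qquad\E R_a^2\le C(\eps_n+1/p)\,.
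\end{align}
The vectors $X_ty_t$, $t\in I_a$, are conditionally i.i.d.\ with mean $\Sigma h^a$. By Lemma~\ref{lem:conc} with $x=2\log p$, with high probability $\|\sum_{t\in I_a}X_ty_t\|_\infty\le C\sigma\sqrt{n\log p}$. Hence
\begin{align}\label{eq:xiprime}
\Big|\frac1{\sqrt n}\sum_{t\in I_a}\xi_t'\Big|\le C\sigma\|\hOmega-\Omega\|_\infty\sqrt{\log p}\,.
\end{align}
Since $Z_i=n^{-1/2}\sum_tq_tW_t$, this proves $(a)$.

\smallskip\noindent$(b)$ For $a=1,2,3$ let
\[
N_a=\sqrt{\frac{|J_a|}{n}}\;\frac{\<q_{J_a},W_{J_a}\>}{\sigma\|q_{J_a}\|_2}\,,
\]
with $q_{J_a}$ replaced by a fixed unit vector if it vanishes. These are independent Gaussian variables, independent of $\bX$, and their sum is standard normal. We have $\|q_{J_a}\|_2^2/|J_a|=\Omega_{ii}+\oP(1)$. Together with Eq.~\eqref{eq:xiprime} and A2, this gives
\[
\frac{\sqrt n(\htheta_i^c-\theta_{0,i})}{\sigma\sqrt{\Omega_{ii}}}=N_1+N_2+N_3+R_1+R_2+\oP(1)\,.
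\]
The rows $(X_t)_{t\in I_1}$ are independent of the pair formed by $N_2$ and the data in $J_1$. Therefore $\E(R_1|N_1,N_2)=0$. In the same way $\E(R_2|N_1,N_2)=0$. Further, $N_3$ is independent of $(N_1,N_2,R_1,R_2)$, which is a function of $\bX$ and $W_{J_1\cup J_2}$.

Fix $x$ and let $f(w)=\prob(N_3+w\le x)$. As $N_3$ has variance at least $1/5$, the derivatives $f'$ and $f''$ are bounded uniformly in $x$. The linear term in Taylor's formula has mean zero, so
\[
\big|\E f(N_1+N_2+R_1+R_2)-\E f(N_1+N_2)\big|\le C\,\E(R_1+R_2)^2\,.
\]
The first expectation is $\prob(N_1+N_2+N_3+R_1+R_2\le x)$ and the second is $\Phi(x)$. Now use Eq.~\eqref{eq:Ra}. Since $\Phi$ is Lipschitz, the $\oP(1)$ term adds $o(1)$.

\smallskip\noindent$(c)$ Condition on the data in $J_1$, with $\|h^1\|_2\le C\sigma$. The variables $q_tW_t+\xi_t$, $t\in I_1$, are i.i.d.\ and centered. Their $\psi_1$ norm is at most $C\sigma$ and their variance is at least $\sigma^2\Omega_{ii}\ge\sigma^2/K$. By the Berry--Esseen theorem their standardized mean is asymptotically normal, and by Chebyshev's inequality their sample variance is consistent. It remains to discard the $\xi_t'$. Their sum is $\oP(\sqrt n)$ by Eq.~\eqref{eq:xiprime}. Since $\max_{t,j}X_{t,j}^2=\OP(\log p)$,
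\[
\frac1n\sum_{t\in I_1}(\xi_t')^2\le\|\hOmega-\Omega\|_\infty^2\,\max_{t,j}X_{t,j}^2\cdot\frac1n\sum_{t\in I_1}y_t^2=\oP(1)\,,
\]
so they change the sample standard deviation by $\oP(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:test}}\label{proof:test}

$(a)$ By Lemma~\ref{lem:conc}, $[\Omega\hSigma\Omega]_{ii}=\Omega_{ii}+\oP(1)$. By the triangle inequality,
\[
\big|[\hOmega\hSigma\hOmega^\sT]_{ii}^{1/2}-[\Omega\hSigma\Omega]_{ii}^{1/2}\big|\le\|\hOmega-\Omega\|_\infty\max_j\hSigma_{jj}^{1/2}=\oP(1)\,.
\]
So by Eq.~\eqref{eq:decomp}, the test rejects when
\begin{align}\label{eq:reject}
\bigg|N+\frac{\sqrt n\,\theta_{0,i}+\Delta_i}{\sigma\sqrt{\Omega_{ii}}}+\oP(1)\bigg|\ge z_\alpha+\oP(1)\,,
\end{align}
where $N$ is standard normal. For each fixed $\eps>0$ it follows that, uniformly in $i$,
\[
\big|\prob(P_i^u\le\alpha)-G(\alpha,u_i)\big|\le C\eps+\frac{\E\{\Delta_i^2\,\ind(\cE)\}}{\eps^2\sigma^2}+o(1)\,.
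\]
Average over $A$, apply Eq.~\eqref{eq:fixed}, and let $n\to\infty$ and then $\eps\to0$. The sets $S$ and $S^c$ qualify because both have at least $s$ elements and $s^2\log p=o(n^2)$.

$(b)$ Insert Eq.~\eqref{eq:exbias} in Eq.~\eqref{eq:reject}, and argue along subsequences on which $b_n$ converges in $[0,\infty]$. The last assertion holds because $G(\alpha,\cdot)$ is strictly increasing.

$(c)$ The law of large numbers on $J_3$ gives $|\hsigma_c^2/\sigma^2-1|\le\eps_n+\oP(1)$, and A2 gives $\hOmega_{ii}=\Omega_{ii}+\oP(1)$. Hence the test compares $\sqrt n|\htheta_i^c|/(\sigma\sqrt{\Omega_{ii}})$ with a threshold within $z_\alpha\eps_n+\oP(1)$ of $z_\alpha$. Apply Theorem~\ref{thm:cal}$(b)$ to the maximizing coordinate, and use Eq.~\eqref{eq:A3}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{proof:lower}

Take $\sigma=1$. Let $x$ be the first column of $\bX$ and $\bX'$ the remaining columns. Write $\theta=(\theta_1,\beta)$, and draw $\beta$ uniformly from a finite set $\cB$ of $(s-1)$-sparse vectors. It suffices to bound the power averaged over $\beta$ and the sign of $\theta_1$.

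\smallskip\noindent$(a)$ Work under $\theta_1=0$, so that $Y=\bX'\beta+W$. Let
\[
N=\<x,W\>/\|W\|_2\sim\normal(0,1)\,,\qquad L(w)=e^{-u^2/2}\cosh(uw)\,,\qquad z=z_\alpha\,.
\]
Given $\beta$, the likelihood ratio of $\theta_1=\pm u/\sqrt n$, averaged over the sign, is $e^{-u^2\|x\|_2^2/(2n)}\cosh(u\<x,W\>/\sqrt n)$. It differs from $L(N)$ by $\oP(1)$. Both are non-negative with mean one and $L(N)$ has a fixed law, so the difference vanishes in $L^1$. Thus $\pi_n\le\E\{\phi L(N)\}+o(1)$. Since $G(\alpha,u)=\E\{\ind(|N|>z)L(N)\}$ and $\E\phi\le\prob(|N|>z)+o(1)$, we obtain
\begin{align}\label{eq:NP}
G(\alpha,u)-\pi_n\ge\E\Lambda(N)-o(1)\,,\qquad\Lambda(w)\equiv\big(\ind(|w|>z)-\phi\big)\big(L(w)-L(z)\big)\ge0\,.
\end{align}
Passing to a subsequence, assume $\min(\delta_n,1)\to\delta$. If $\delta=0$, we are done. Otherwise let $a^2=c_1\delta$, with $c_1=c_1(\alpha)$ small. By Lemma~\ref{lem:pack} with $\gamma=1/2$, we can choose $\cB$ to consist of $\lceil e^{4a^2n}\rceil$ vectors of norm $a$, with mutual distances in $[a,2a]$.

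Let $\beta'$ be a fresh draw from the posterior of $\beta$ given $(Y,\bX')$. Put $W'=Y-\bX'\beta'$ and $N'=\<x,W'\>/\|W'\|_2$. Then $(Y,\bX,W')$ has the same law as $(Y,\bX,W)$, so $\E\Lambda(N')=\E\Lambda(N)$. Given $(W,W')$, the variables $N$ and $N'$ are jointly standard normal with correlation
\[
\varrho=\frac{\<W,W'\>}{\|W\|_2\|W'\|_2}=1-\frac{\|\bX'(\beta-\beta')\|_2^2}{2n}+\oP(1)\,.
\]
The mutual information between $\beta$ and $(Y,\bX')$ is at most $na^2/2$. Fano's inequality, used as for the estimation bounds of \cite{RWY11}, gives $\prob(\beta'=\beta)\le1/8+o(1)$. For small $c_1$, a chi-square tail bound and a union bound show that with high probability $\|\bX'(b-b')\|_2^2/n\in[a^2/2,8a^2]$ for all distinct $b,b'\in\cB$. Hence $1-\varrho\in[a^2/5,5a^2]$ with probability at least $3/4$.

For such $\varrho$, consider the event that $N\in[z+a,z+2a]$ and $N'\in[z-2a,z-a]$. In the rest of this part, constants depend on $\alpha$ and $u$. The condition on $N$ has probability at least $ca$. Given such an $N$, the variable $N'$ has mean $z+O(a)$ and standard deviation of exact order $a$, so the condition on $N'$ has probability at least $c$. We may assume $a\le z/4$. On this event,
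\[
\Lambda(N)+\Lambda(N')\ge(1-\phi)\,aL'(z/2)+\phi\,aL'(z/2)=aL'(z/2)\,.
\]
Therefore $\E\Lambda(N)\ge ca^2$, and Eq.~\eqref{eq:NP} completes the proof of $(a)$.

\smallskip\noindent$(b)$ We combine a second moment computation, as in \cite{Vz12}, with an integration over the noise level, as in \cite{RXZ19}. Fix $a>0$ and $\gamma\in(0,1/2)$. Let $\cB$ be $a$ times the set in Lemma~\ref{lem:pack}, so that $\log|\cB|=\omega(n)$. Let $P_t$ be the law of $(\bX',\bX'\beta+\sqrt t\,W)$. Let $Q_t$ be the law under which the second component is $\normal(0,(t+a^2)\id)$, independent of $\bX'$. A Gaussian integral gives, for independent uniform $b,b'\in\cB$,
\[
\int\Big(\frac{{\rm d}P_t}{{\rm d}Q_t}\Big)^2{\rm d}Q_t=\E\Big(1-\frac{\<b,b'\>}{t+a^2}\Big)^{-n}\le(1-\gamma)^{-n}+\frac{(1+a^2/t)^n}{|\cB|}\,.
\]
Hence the Kullback--Leibler divergence satisfies $D(P_{1/2}\|Q_{1/2})\le2\gamma n+o(1)$.

Let ${\sf H}(t)$ and ${\sf J}(t)$ be the entropy and the trace of the Fisher information of the density of $\bX'\beta+\sqrt t\,W$ given $\bX'$, averaged over $\bX'$. Then ${\sf H}(t)=\frac n2\log(2\pi e(t+a^2))-D(P_t\|Q_t)$. By de Bruijn's identity ${\sf H}'={\sf J}/2$, and ${\sf J}$ is non-increasing. So
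\[
\frac{{\sf J}(1)}{4}\le{\sf H}(1)-{\sf H}(1/2)\le\frac{n}{4a^2}+2\gamma n+o(1)\,.
\]
Since $x$ is isotropic and independent of $(\bX',\beta,W)$, the Fisher information about $\theta_1$ in $(Y,\bX)$ equals ${\sf J}(1)$ for every $\theta_1$. By the Cauchy--Schwarz inequality, the rejection probability averaged over $\beta$ is $\sqrt{{\sf J}(1)}$-Lipschitz in $\theta_1$. Thus $\pi_n\le\alpha+u\sqrt{a^{-2}+8\gamma}+o(1)$. Let $a\to\infty$ and $\gamma\to0$. \qed

\appendix
\section{Auxiliary lemmas}

Both lemmas are standard.

\begin{lemma}\label{lem:conc}
Let $(\xi_t,\xi_t')_{t\le n}$ be i.i.d.\ pairs of random vectors with $\psi_2$ norms at most $L$, and let $M=n^{-1}\sum_t\xi_t(\xi_t')^\sT-\E\,\xi_1(\xi_1')^\sT$. Fix unit vectors $u,v$, index sets $A,B$, and $x>0$, and put $y=|A|+|B|+x$. For an absolute constant $C$, each of the bounds
\[
|\<u,Mv\>|\le CL^2\big(\sqrt{x/n}+x/n\big)\,,\qquad\|M_{A,B}\|_2\le CL^2\big(\sqrt{y/n}+y/n\big)
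\]
holds with probability at least $1-2e^{-x}$.
\end{lemma}
\begin{proof}
The variables $\<u,\xi_t\>\<\xi_t',v\>$ have $\psi_1$ norm at most $2L^2$. So the first bound is Bernstein's inequality \cite[Proposition 5.16]{Ver12}. For the second, $\|M_{A,B}\|_2$ is at most twice the maximum of $\<u,Mv\>$ over $1/4$-nets of the two unit spheres. These nets can be taken of sizes at most $9^{|A|}$ and $9^{|B|}$, and a union bound applies.
\end{proof}

\begin{lemma}\label{lem:pack}
For each $\gamma\in(0,1)$ there is $c_\gamma>0$ with the following property. For $2\le s\le p$, there are at least $\exp\{c_\gamma s\log(ep/s)\}$ unit vectors in $\reals^{p-1}$, each with $s-1$ non-zero entries, whose pairwise inner products are at most $\gamma$.
\end{lemma}
\begin{proof}
Let $k=s-1$ and take $k$ disjoint blocks of $q=\lfloor(p-1)/k\rfloor$ coordinates. Consider the vectors with exactly one entry $\pm1/\sqrt k$ in each block and zeros elsewhere. Given one of them, the fraction having inner product above $\gamma$ with it is at most $e^{-\gamma^2k/2}$, by Hoeffding's inequality. It is also at most $2^kq^{-\gamma k}$, because the positions must agree in more than $\gamma k$ blocks. The smaller of these bounds is at most $\exp\{-c_\gamma s\log(ep/s)\}$. A maximal family with inner products at most $\gamma$ therefore has the stated size.
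\end{proof}

\end{document}
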